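\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{lemI}{Lemma I}
\newtheorem*{lemII}{Lemma II}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmC}{Theorem 3}
\newtheorem*{thmPS}{Theorem PS}
\newtheorem*{thmDS}{Theorem DS}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}

\title{\bf Ghost particles and the high-density\\ hard-core model on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mazel, Stuhl and Suhov describing the extreme Gibbs measures of the hard-core model on $\Z^2$, at large fugacity, for every non-sliding exclusion distance $D$. We saturate a configuration in the continuous plane, using {\it ghost} particles which occupy space but are not counted. The ground states and the {\it Peierls bound} then follow from an inequality for a single Delaunay triangle, which reduces to $\sqrt3/2>5/6$. No areas are re-distributed, and small values of $D$ need no enumeration. We also give a short proof of the classification of the values $D$ by cosets in the ring $\Z[e^{\pi i/6}]$, and correct the number of phases for some isosceles minimal triangles.
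\end{abstract}

\section{The model and its Gibbs measures}

\subsection{Introduction. Outline of the results.}

In the hard-core model on $\Z^2$, particles occupy lattice sites at Euclidean distances at least $D$ from each other. Dobrushin \cite{Dob} proved phase coexistence at large fugacity for $D=\sqrt2$. Mazel, Stuhl and Suhov \cite{MSS} (see also the survey \cite{MSS2}) described the large-fugacity phase diagram for every $D$ free of a degeneracy called {\it sliding}. The sliding values are listed in \cite{MSS,K}, and the case $D=2$ is solved in \cite{HaPe}. We do not use or re-derive that list.

The main task is to find the periodic ground states and to prove a Peierls bound, after which the Pirogov--Sinai theory applies. The general criteria of \cite{JaL,HeJ,He} reduce this task to a local packing inequality, which must still be proved for each model. For disks on $\Z^2$ with a general $D$, the only proof we know is in \cite[Section 3]{MSS}. It adapts the proof of Thue's theorem by Chang and Wang \cite{ChW}: saturate the configuration and estimate the Delaunay triangles. However, saturation inside $\Z^2$ leaves empty circles of radius greater than $D$, and hence flat triangles whose area is too small. In \cite[Lemmas 3.4.1--3.4.5]{MSS} these triangles are put into groups of two, three or four, and area is re-distributed within each group. This takes a series of estimates for $D^2\ge19$ and an enumeration for $D^2\le18$.

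The present paper proceeds as follows.

\begin{description}
\item[(i)] We saturate in $\R^2$, so flat triangles never appear. The added points are not lattice sites, and a triangle with such a vertex may be smaller than the lattice optimum, but only by a factor $\sqrt3/2$. On the other hand, less than $5/6$ of its angle sum belongs to true particles. Since $\sqrt3/2>5/6$, every such triangle is strictly wasteful. This is Lemma 3.1, which replaces the whole re-distribution argument.

\item[(ii)] The phase diagram (Theorems 1 and 2) follows from the same general theorems as in \cite{MSS}. One of them, due to Dobrushin and Shlosman \cite{DoS}, concerns bounded interactions. We supply a reduction of the hard-core model to that case, a step not spelled out in \cite{MSS}.

\item[(iii)] We prove the arithmetic classification of the values $D$ (Theorem 3) without a general analysis of norm equations. We use only the irrationality of $\sqrt3$, the unit group, and the factorizations of $5$ and $7$.
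\end{description}

Theorems 1--3 are the three main results of \cite{MSS}, with the same numbering. Remarks 2.1 and 2.2 list the points where the printed statements need a correction or an interpretation. Minimal triangles, templates, the flip of an obtuse triangle in Lemma 3.1, and the encoding of triangles by cyclotomic integers are ideas from \cite{MSS}.

\subsection{Gibbs measures.}

We take $D>0$ {\it attainable}, i.e., equal to the length of a vector in $\Z^2$. Any other $D$ defines the same model as the next attainable value. A configuration $\psi\subset\Z^2$ is {\it admissible} if its points are at distances $\ge D$ from each other. Fix a fugacity $u>0$, a finite $V\subset\Z^2$ and an admissible $\vp$. The measure $\mu_V(\,\cdot\,\|\vp)$ gives probability proportional to $u^{\sharp(\psi\cap V)}$ to each admissible $\psi$ that agrees with $\vp$ off $V$. A {\it Gibbs measure} is a probability measure on admissible configurations with these conditional distributions. We write EGM for an extreme Gibbs measure. Distinct EGMs are mutually singular \cite[Chapter 7]{Ge}.

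We say that $\vp$ {\it generates} $\mu_\vp$ if
\begin{equation}\label{lim}
\mu_\vp=\lim_{V\nearrow\Z^2}\mu_V(\,\cdot\,\|\vp).
\end{equation}
The limit is understood as in the Pirogov--Sinai theory: $V$ runs through a van Hove sequence of simply connected unions of templates (Section 3.3), for instance squares.

Section 2 states the results. Section 3 proves Theorems 1 and 2. Section 4, which is independent of Section 3, proves Theorem 3.

\section{Minimal triangles. Sliding. Main results}

\subsection{Ground states and minimal triangles.}

An admissible configuration is a {\it ground state} if no admissible change at finitely many sites increases the number of particles. A ground state invariant under two independent shifts is a {\it periodic ground state} (PGS).

Call a triangle a {\it competitor} if its vertices lie in $\Z^2$, its sides are $\ge D$ and its angles are $\le\pi/2$. Competitors of the least area are {\it M-triangles}, and the integer $S=S(D)$ is twice that area. We have
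\begin{equation}\label{S}
\tfrac{\sqrt3}{2}D^2\le S\le D^2 .
\end{equation}
Indeed, the largest angle of a competitor lies in $[\pi/3,\pi/2]$, and half of a lattice square of side $D$ is a competitor. It follows that $S\ge D$.

The sides of an M-triangle span a sub-lattice of index $S$. The coset of this sub-lattice containing the vertices is the {\it M-configuration} of the triangle. There are finitely many M-configurations. Each has density $1/S$ and is invariant under $S\Z^2$.

\begin{lemma}
M-configurations are admissible.
\end{lemma}

\begin{proof}
Let $v_0+v_1+v_2=0$ be the side vectors, so that $p_{kl}=-v_k\cdot v_l\ge0$ for $k\ne l$. We use Selling's identity $|\sum n_kv_k|^2=\sum_{k<l}p_{kl}(n_k-n_l)^2$. If the integers $n_k$ are not all equal, then one of them, say $n_0$, differs from both others. The sum is then at least $p_{01}+p_{02}=|v_0|^2\ge D^2$.
\end{proof}

\subsection{Sliding and the classes of values $D$.}

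The value $D$ is {\it sliding} if two M-triangles with a common side have different M-configurations. A {\it $\Z^2$-congruence} is an isometry of the plane preserving $\Z^2$. A non-sliding $D$ is of {\it Class A} if all M-triangles are $\Z^2$-congruent, and of {\it Class B} otherwise. Class B splits into three parts:
\begin{itemize}
\item B0, where all M-triangles have the same side-lengths;
\item B1, where M-triangles with the same side-lengths are always $\Z^2$-congruent;
\item B2, the remaining values.
\end{itemize}

\begin{remark}
In \cite{MSS}, sliding means that two distinct M-triangles have a common side and lie in the same half-plane relative to it. Sliding in our sense implies this: if necessary, reflect one triangle in the midpoint of the common side. So we cover every value that is non-sliding in that sense. We also cover $D^2=1,2,5,10$. These values are placed in Class A in \cite{MSS}, although two halves of a square satisfy the literal definition given there. \quad$\blacktriangle$
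\end{remark}

\subsection{Main results.}

\begin{lemI}
{\rm(i)} For any attainable $D$, every PGS is the vertex set of a tiling by M-triangles.
{\rm(ii)} For a non-sliding $D$, the PGSs are exactly the M-configurations.
\end{lemI}

For an M-triangle $T$, put $m(T)=1$ if $D^2\le2$. For $D^2>2$, put $m(T)=2$ if $T$ is isosceles and either has a right angle or has its base parallel to a coordinate axis or a bisectrix. In all other cases put $m(T)=4$.

\begin{thmA}[Class A]
Let $D$ be of Class A, with M-triangle $T$.
\begin{description}
\item[(i)] There are $m(T)S$ PGSs, and they are all $\Z^2$-congruent.
\item[(ii)] There is $u_*(D)<\infty$ such that for $u\ge u_*(D)$ every PGS $\vp$ generates an EGM $\mu_\vp$, and there are no other EGMs. These $m(T)S$ measures are mutually singular, and $g\mu_\vp=\mu_{g\vp}$ for every $\Z^2$-congruence $g$.
\end{description}
\end{thmA}

\begin{thmB}[Class B]
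Let $D$ be of Class B. The PGSs form finitely many $\Z^2$-congruence classes, and the class determined by an M-triangle $T$ has $m(T)S$ members. For each $u\ge u_*(D)$, one or more of these classes are \emph{dominant}, with the following properties. Every PGS $\vp$ of a dominant class generates an EGM $\mu_\vp$, and there are no other EGMs. These measures are mutually singular, and $g\mu_\vp=\mu_{g\vp}$ for every $\Z^2$-congruence $g$.
\end{thmB}

Let $\zeta=e^{\pi i/6}$, and let $\U$ be the unit group of $\Z[\zeta]$. The {\it signature} of a triangle with squared side-lengths $d_0\le d_1\le d_2$ is the pair $(d_1-d_0,\,d_2-d_1)$.

\begin{thmC}
Triangles with labelled vertices in $\Z^2$, taken up to shifts and allowed to be degenerate, can be identified with the elements of $\Z[\zeta]$ so that the following holds.
\begin{description}
\item[(i)] Each non-zero coset by $\U$ is, up to $\Z^2$-congruence, a doubly infinite sequence of triangles with alternating signatures $(a,b)$, $(b,a)$. All but finitely many terms are M-triangles, for suitable values of $D$.
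\item[(ii)] These sequences split into finite families. The sequences of a family can be indexed by $j\in\Z$ so that their $j$th terms have equal areas for every $j$. Up to relabelling of vertices, the families are maximal with this property. Let $D_j$ be the shortest side among the $j$th terms of a family. For large $|j|$, all the values $D_j$ belong to one and the same of the Classes A, B0, B1, B2.
\item[(iii)] Each of the four classes arises from some family, and is therefore infinite. For each of B0, B1, B2, the family can contain arbitrarily many sequences that are pairwise not $\Z^2$-congruent.
\end{description}
\end{thmC}

\begin{remark}
(a) In \cite{MSS}, $m=2$ is asserted for all isosceles M-triangles with $D^2>2$. This fails for $D^2=85$. By Heron's formula, the doubled area $s$ of a triangle satisfies
\[
4s^2=2(d_0d_1+d_1d_2+d_2d_0)-d_0^2-d_1^2-d_2^2 ,
\]
which increases in each $d_k$ on the convex set of non-obtuse triples. For a competitor, the $d_k$ lie in $\{85,89,90,97,\dots\}$ and have an even sum. The right side equals $22500$ at $(85,85,90)$ and $23035$ at $(85,89,89)$. So $S=75$, and the M-triangles are the $\Z^2$-congruent copies of $(0,0),(7,6),(-2,9)$. They span four different lattices, no two of which share a side vector. Thus $D$ is of Class A with $300$ PGSs, whereas \cite[Table 3]{MSS} gives $150$.

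(b) As in \cite{MSS}, ``dominant'' means stable in the sense of Zahradn\'ik \cite{Z}. This notion refers to a given $u$. We do not claim that the dominant classes in Theorem 2 are the same for all large $u$, and \cite{MSS} contains no argument to that effect.

(c) The restriction to large $|j|$ in Theorem 3(ii) is not printed in \cite{MSS}, but it is necessary. The coset $\U$ contains the triple $(4,5,5)$, and $D^2=4$ is sliding. \quad$\blacktriangle$
\end{remark}

\section{The Peierls bound. Proof of Theorems 1 and 2}

\subsection{Ghost particles and the excess of a triangle.}

Let $\psi$ be admissible and invariant under $L\Z^2$, for an integer $L\ge D$. Add to $\psi$ orbits $y+L\Z^2$ with $y\in\R^2$, keeping all distances $\ge D$, until this is no longer possible. Call the added points {\it ghosts}, and the resulting set $X$. Every point of the plane is at distance $<D$ from $X$.

Fix an $L\Z^2$-periodic Delaunay triangulation of $X$, and call its members {\it C-triangles}. No point of $X$ lies inside the circumcircle of a C-triangle, so the circumradius $R$ is less than $D$. A side $\ell$ and the opposite angle $\gamma$ satisfy $\sin\gamma=\ell/(2R)>1/2$. Hence all angles exceed $\pi/6$, and in every C-triangle
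\begin{equation}\label{shape}
\text{the sides lie in }[D,2D)\quad\text{and the angles lie in }(\pi/6,\,2\pi/3).
\end{equation}

Let $|T|$ be the area of a C-triangle $T$. Let $\theta(T)$ be the sum of its angles at those vertices which belong to $\psi$. Define the {\it excess} of $T$ by
\[
e(T)=\frac{|T|}{S}-\frac{\theta(T)}{2\pi}.
\]
The angles around a particle add up to $2\pi$. Summing over the C-triangles modulo $L\Z^2$ therefore gives
\begin{equation}\label{sum}
\sum_T e(T)=\frac{L^2}{S}-\sharp\big(\psi\cap[0,L)^2\big).
\end{equation}
Call $T$ {\it tight} if it has no ghost vertex and $|T|=S/2$. Clearly $e(T)=0$ in that case.

\begin{lemma}\label{main}
If a C-triangle $T$ is not tight, then $e(T)\ge 1/(62S)$.
\end{lemma}

\begin{proof}
Suppose that $T$ has a ghost vertex. The angle there exceeds $\pi/6$, so $\theta(T)<5\pi/6$. The largest angle of $T$ lies in $[\pi/3,2\pi/3)$, so $|T|\ge\frac{\sqrt3}4D^2\ge\frac{\sqrt3}4S$ by \eqref{S}. Thus
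\[
e(T)>\frac{\sqrt3}{4}-\frac5{12}>\frac1{62}.
\]

Suppose that $T$ has no ghost vertex. Then $e(T)=(2|T|-S)/(2S)$, where $2|T|$ is an integer. It suffices to show that $2|T|\ge S$. If $T$ is not obtuse, it is a competitor and we are done. Otherwise let $v,w$ be the sides issuing from the obtuse vertex. By \eqref{shape},
\[
-\tfrac12|v||w|<v\cdot w<0,\qquad |w|<2|v|,\qquad |v|<2|w| .
\]
Hence $-v\cdot w$, $v\cdot(v+w)$ and $w\cdot(v+w)$ are positive, and $|v+w|^2>|v||w|\ge D^2$. So the triangle with vertices $0,\,v,\,v+w$ is a competitor, and its area is $|T|$.
\end{proof}

\begin{lemma}\label{rigid}
Let $U$ be an open disk or the whole plane. Suppose that all C-triangles within distance $2D$ of $U$ are tight. Then all C-triangles meeting $U$ are M-triangles. If $D$ is non-sliding, $\psi$ coincides in $U$ with an M-configuration.
\end{lemma}

\begin{proof}
Suppose that a C-triangle $ABC$ meets $U$ and is obtuse at $A$, so that $|BC|>\sqrt2D$. Let $BCE$ be the adjacent C-triangle. It is tight by assumption. Since $E$ is not inside the circumcircle of $ABC$, the angle at $E$ is acute. So one of the other angles of $BCE$, say the one at $B$, lies in $(\pi/4,2\pi/3)$. The doubled area of $BCE$ then exceeds $\sqrt2D\cdot D\cdot\sin(\pi/4)=D^2\ge S$, a contradiction. This proves the first claim.

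Any two C-triangles meeting $U$ are joined by a chain of such triangles in which neighbors share a side. Without sliding, they all have the same M-configuration $\vp$. These triangles cover $U$. The points of $\vp$ in each of them are exactly its vertices, and the same is true of $\psi$.
\end{proof}

\subsection{Proof of Lemma I.}

Let $\psi$ be a PGS. Its density is at least $1/S$. Otherwise we would gain particles by filling a large square with an M-configuration, leaving a vacant margin of width $D$. So the right side of \eqref{sum} is $\le0$, and all C-triangles are tight by Lemma \ref{main}. Lemma \ref{rigid} with $U=\R^2$ gives (i). It also shows that $\psi$ is an M-configuration when $D$ is non-sliding.

Conversely, let $\vp$ be an M-configuration, and let an admissible $\psi$ differ from $\vp$ at finitely many sites. Repeat this modification of $\vp$ with a very large period $L$ divisible by $S$. For the resulting periodic configuration, \eqref{sum} reads
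\begin{equation}\label{pert}
\sharp(\vp\setminus\psi)-\sharp(\psi\setminus\vp)=\sum_Te(T).
\end{equation}
The right side is non-negative, so $\vp$ is a ground state. \qed

\subsection{The Peierls bound.}

For the rest of Section 3, $D$ is non-sliding. A {\it template} is a square $[0,S)^2+Sz$ with $z\in\Z^2$. Each PGS looks the same in all templates and has $S$ particles in each. A template is {\it correct} for $\psi$ if $\psi$ coincides with some PGS on the $3\times3$ block of templates centered at it. Let $N(\psi)$ be the number of incorrect templates.

\begin{lemII}
If an admissible $\psi$ differs from a PGS $\vp$ at finitely many sites, then
\[
\sharp(\vp\setminus\psi)-\sharp(\psi\setminus\vp)\ge c\,N(\psi),\qquad c=\frac1{12400\,S}.
\]
\end{lemII}

\begin{proof}
Consider the periodic configuration used in \eqref{pert}. It has $N(\psi)$ incorrect templates per period. Apply Lemma \ref{rigid} to the disk of radius $3S$ about the center of such a template; this disk contains the $3\times3$ block. We obtain a non-tight C-triangle whose vertices are at distance less than $3S+4D\le7S$ from the center. A given triangle arises in this way from at most $14^2<200$ templates. So there are at least $N(\psi)/200$ non-tight triangles per period. Now use \eqref{pert} and Lemma \ref{main}.
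\end{proof}

\subsection{Two general theorems. Periodicity of Gibbs measures.}

Consider a model on $\Z^2$ with a finite spin set and a shift-invariant interaction supported on $2\times2$ squares. Let $H$ be its formal Hamiltonian and $\beta$ the inverse temperature. Suppose that the periodic ground states are constant and form a finite set $Q$. Let $N(\sigma)$ count the $3\times3$ squares on which a configuration $\sigma$ agrees with no member of $Q$. Assume the {\it Peierls condition}: for some $c>0$,
\begin{equation}\label{P}
H(\sigma)-H(q)\ge c\,N(\sigma)
\end{equation}
whenever $\sigma$ differs from $q\in Q$ at finitely many sites. We use the following two results about such models.

\begin{thmPS}[\cite{PiS,Z}; see \cite{MSS3} for infinite interactions]
The interaction may take the value $+\infty$, provided that allowed configurations on two sets separated by more than a fixed distance always have a common allowed extension. For every large $\beta$ there is a non-empty set of \emph{stable} ground states with the following properties. Each stable $q$ generates an extreme Gibbs measure $\mu_q$, under which each spin agrees with $q$ with probability $>1/2$. Every periodic extreme Gibbs measure is one of these.
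\end{thmPS}

\begin{thmDS}[\cite{DoS}; see also the introduction of \cite{CDIV}]
If the interaction takes only finite values, then for large $\beta$ every Gibbs measure is periodic.
\end{thmDS}

Regard the configuration in a template as a single spin. Since $S\ge D$, the hard-core model takes the above form, with $H=-\sharp\psi$ and $\beta=\log u$. Lemma I identifies $Q$, Lemma II is \eqref{P}, and the common extension is provided by vacant sites. So Theorem PS applies. To use Theorem DS we remove the hard core by a coupling of Edwards--Sokal type \cite{ES}.

\begin{lemma}\label{per}
For large $u$, every Gibbs measure of the hard-core model is periodic.
\end{lemma}

\begin{proof}
{\it An auxiliary model.} For $x\in\Z^2$ let $K_x=\{p\in(\frac12\Z)^2:|p-x|<D/2\}$, and let $k=\sharp K_0$. By considering the midpoint, we see that $K_x$ meets $K_y$ if and only if $|x-y|<D$. At each $p\in(\frac12\Z)^2$ place a spin $\sigma_p$, which is either blank or an arrow pointing to a site $x$ with $p\in K_x$. Call $x$ {\it full} if all spins in $K_x$ point to $x$. The full sites form an admissible configuration $F(\sigma)$. An arrow pointing to a non-full site is {\it stray}. Set
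\[
H'(\sigma)=\sharp\{\text{arrows}\}-(k+1)\,\sharp F(\sigma)=\sharp\{\text{stray arrows}\}-\sharp F(\sigma).
\]
This interaction is finite, and again we group the spins by templates.

For a PGS $\vp$, let $\sigma^\vp$ be the configuration with $F=\vp$ and no stray arrows. Suppose that a $3\times3$ block contains no stray arrow and that its nine templates are correct for $F(\sigma)$. Then $F(\sigma)$ agrees with a single PGS $\vp'$ on the surrounding $5\times5$ block, so $\sigma=\sigma^{\vp'}$ on the $3\times3$ block. Hence, for a finite modification $\sigma$ of $\sigma^\vp$, Lemma II gives
\[
H'(\sigma)-H'(\sigma^\vp)\ge\sharp\{\text{stray arrows}\}+c\,N(F(\sigma))\ge\tfrac c9\,N(\sigma).
\]
So the $\sigma^\vp$ are ground states. Any other periodic configuration has a positive density of incorrect templates. Pasting a large square of it into $\sigma^\vp$ and using the last bound shows that its energy density is larger. Thus Theorem DS applies to $H'$.

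{\it The coupling.} Give a blank the weight $w=1$ and an arrow the weight $w=e^{-\beta}$. Let $z_p$ be the total weight of the possible values of $\sigma_p$, and let $\lambda=e^{(k+1)\beta}-1$. Formally,
\begin{equation}\label{weight}
e^{-\beta H'(\sigma)}=\prod_p w(\sigma_p)\prod_x\big(1+\lambda\mathbf 1[x\in F(\sigma)]\big).
\end{equation}
The function $u(\beta)=\lambda e^{-k\beta}/\prod_{p\in K_0}z_p$ is continuous and tends to $\infty$. So every large $u$ equals $u(\beta)$ for some $\beta$ covered by Theorem DS.

Sample $\psi$ from a Gibbs measure $\mu$ at fugacity $u=u(\beta)$. For $x\in\psi$, point all spins in $K_x$ to $x$. Sample all other spins independently, with laws $w/z_p$. Take finite sets $V\subset\Z^2$ and $W\supset\bigcup_{x\in V}K_x$. Given $\psi\setminus V$, the spins off $W$ are independent of $\psi\cap V$. So, given $\psi\setminus V$ and those spins, the law of $(\psi\cap V,\sigma_W)$ is proportional to
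\[
\mathbf 1[\psi\subset F(\sigma)]\;u^{\sharp(\psi\cap V)}\!\!\prod_{p\in W\setminus\bigcup_{x\in\psi}K_x}\!\!\frac{w(\sigma_p)}{z_p}
\;\;\propto\;\;
\mathbf 1[\psi\subset F(\sigma)]\;\lambda^{\sharp(\psi\cap V)}\prod_{p\in W}w(\sigma_p).
\]
Here we used $\prod_{p\in K_x}(e^{-\beta}/z_p)=u/\lambda$ for each $x\in\psi\cap V$.

Sum over $\psi\cap V$ and compare with \eqref{weight}. We get the Gibbs conditional law for $\beta H'$ on any subset of $W$ that meets no $K_x$ with $x\notin V$. As $V$ and $W$ are arbitrary, the law of $\sigma$ is a Gibbs measure for $\beta H'$, and so it is periodic. The same formula, with $\sigma$ fixed, shows that $\psi$ is obtained from $F(\sigma)$ by keeping each site independently with probability $\lambda/(1+\lambda)$. This operation commutes with shifts, so $\mu$ is periodic.
\end{proof}

\subsection{Proof of Theorems 1 and 2.}

{\it The measures.} By Theorem PS and Lemma \ref{per}, for large $u$ the EGMs are exactly the measures $\mu_\vp$ with $\vp$ stable. We recover $\vp$ from $\mu_\vp$ as the set of sites occupied with probability $>1/2$. So these measures are distinct, and hence mutually singular. If $g$ is a $\Z^2$-congruence, then $g\mu_\vp$ is an EGM from which we recover $g\vp$. Therefore $g\vp$ is stable and $g\mu_\vp=\mu_{g\vp}$. Thus the stable PGSs form a non-empty union of congruence classes; these are the dominant classes. In Class A there is only one class, so every PGS is stable.

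{\it The count.} Let $\Lambda$ be the lattice spanned by an M-triangle $T$. It has $S$ cosets. We must show that it has $m(T)$ images under the eight linear symmetries of $\Z^2=\Z[i]$.

If $D^2\le2$, then $S=D^2$ by \eqref{S}. The only admissible lattice of that index is $\Z[i]$ or $(1+i)\Z[i]$, respectively, so there is one image. Now let $D^2>2$.

If $T$ is acute, the shifts of $\pm T$ form the unique Delaunay triangulation of $\Lambda$. So a linear isometry of $\Lambda$ maps $T$ to a shift of $\pm T$. Since $\Z^2$ contains no equilateral triangle, these isometries are $\pm1$ and, for an isosceles $T$, the reflections in the directions of its base and its axis. These reflections preserve $\Z^2$ exactly when the base is parallel to a coordinate axis or a bisectrix. We get two images in that case, and four otherwise.

If $T$ has a right angle, then \eqref{S} forces both legs to equal $D$. So $\Lambda$ is a square lattice. It has two images unless it is $n\Z[i]$ or $n(1+i)\Z[i]$, where $n\ge2$. These exceptions are sliding, as shown by the M-triangles $(0,n,ni)$ and $(0,n,1+ni)$, multiplied by $1+i$ in the second case. \qed

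\section{Minimal triangles and the ring $\Z[\zeta]$. Proof of Theorem 3}

We use two standard facts about $\Z[\zeta]$; see \cite{W}. First, $\U=\{\zeta^l\ve^j:\,l,j\in\Z\}$, where $\ve=1+\zeta$ and $|\ve|^2=2+\sqrt3$. Second, each of $5$ and $7$, having order $2$ modulo $12$, is a product of two distinct prime ideals.

\subsection{Triangles as algebraic integers.}

Let $\omega=\zeta^4$, so that $\Z[\zeta]=\Z[i]\oplus\omega\Z[i]$. Identify the triangle with vertices $z_0,z_1,z_2\in\Z[i]$, up to shifts, with its Lagrange resolvent $\alpha=z_0+\omega z_1+\omega^2z_2$. Let $\alpha\mapsto\alpha'$ be the automorphism $\zeta\mapsto\zeta^5$, which fixes $i$ and sends $\omega$ to $\omega^2$.

A quarter turn multiplies $\alpha$ by $i$, and a cyclic relabelling multiplies it by $\omega^{\pm1}$. Exchanging $z_1$ and $z_2$ gives $\alpha'$, and reflecting in the real axis gives $\ov{\alpha'}$. So the triangles $\Z^2$-congruent to $\alpha$ are the products of powers of $\zeta$ with $\alpha$, $\ov\alpha$, $\alpha'$, $\ov{\alpha'}$.

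Let $d_k$ be the squared side opposite $z_k$. Let $t=(d_0+d_1+d_2)/2$, and let $s$ be the signed doubled area. Both $t$ and $s$ are integers. Expanding with $z_2=0$ gives
\begin{equation}\label{inv}
|\alpha|^2=t-\sqrt3s,\qquad|\alpha'|^2=t+\sqrt3s,\qquad
\delta(\alpha):=-\alpha\ov{\alpha'}=d_0+\omega^2d_1+\omega d_2 .
\end{equation}
If the signature is $(a,b)$, then $r:=|\delta|^2=a^2+ab+b^2=t^2-3s^2$. In particular, for $\alpha\neq0$,
\begin{equation}\label{small}
0<t-\sqrt3|s|\le r/t .
\end{equation}

The number $\delta$ determines $(d_0,d_1,d_2)$ up to a common summand. Multiplying $\delta$ by $\omega$, or conjugating it, permutes the $d_k$. Changing its sign reverses the signature. A direct calculation gives
\begin{equation}\label{delta}
\delta(\zeta\alpha)=\omega^2\delta(\alpha),\qquad\delta(\ve\alpha)=-\omega\,\delta(\alpha).
\end{equation}
So the coset $\alpha\U$ is, up to congruence, the sequence $\alpha\ve^j$, $j\in\Z$. Along it $r$ is constant and the signatures alternate.

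Fix $\alpha\ne0$, and let $\mathcal F=\{\gamma\in\Z[\zeta]:|\gamma|=|\alpha|\}$. The {\it family} of $\alpha$ consists of the sequences $\gamma\ve^j$ with $\gamma\in\mathcal F$. The families partition the non-zero cosets. By \eqref{inv}, the set $\ve^j\mathcal F$ of $j$th terms consists of all triangles with certain values $(t,s)=(t_j,s_j)$. In particular it is finite, and its members have equal areas. Also $t_j\to\infty$ as $|j|\to\infty$.

The family is maximal. Indeed, by \eqref{small}, another sequence with the same areas has the same integers $t_j$ for large $j$. After relabelling, one of its terms therefore lies in $\ve^j\mathcal F$.

\subsection{Eventual minimality.}

\begin{lemma}\label{ev}
For large $|j|$, the value $D_j$ is non-sliding, and its M-triangles are exactly the members of $\ve^j\mathcal F$, up to labelling.
\end{lemma}

\begin{proof}
Put $d=D_j^2$. Below, the implied constants depend only on $r$. The squared sides of the members of $\ve^j\mathcal F$ are $d+O(1)$. So $d\to\infty$, these triangles are competitors for $D_j$, and $|s_j|=\frac{\sqrt3}2d+O(1)$.

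Take any competitor with doubled area at most $|s_j|$, and mark its parameters with a star. Let $\chi\in[\pi/3,\pi/2]$ be its largest angle, and let $x,y\ge\sqrt d$ be the adjacent sides. The bound $xy\sin\chi\le\frac{\sqrt3}2d+O(1)$ forces $x^2,y^2=d+O(1)$ and $\chi=\pi/3+O(1/d)$. So the third squared side is also $d+O(1)$. Hence $r^*$ and $t^*-t_j$ are bounded, and \eqref{small} gives
\[
(t^*-t_j)-\sqrt3\,\big(|s^*|-|s_j|\big)=O(1/d).
\]
Both brackets are bounded integers, and $\sqrt3$ is irrational. So both vanish when $|j|$ is large. The competitor, suitably labelled, then belongs to $\ve^j\mathcal F$.

If $D_j$ were sliding, there would be M-triangles $OWA$ and $OWB$ with $A\ne B$ and $AB$ parallel to $OW$ (Remark 2.1). Then, much as in the trapezoid argument of \cite{K},
\[
\big|(|OA|^2-|WA|^2)-(|OB|^2-|WB|^2)\big|=2\,|OW|\,|AB|\ge2D_j .
\]
The left side is $O(1)$, which is a contradiction.
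\end{proof}

\subsection{The class of a family.}

Let $|j|$ be large, so that $s_j\ne0$, and let $\gamma_1,\gamma_2\in\mathcal F$. The automorphism $\alpha\mapsto\alpha'$ changes the sign of $s$, and $\ov\ve=\zeta^{-1}\ve$. Together with \eqref{delta}, this shows that the triangles $\gamma_1\ve^j$ and $\gamma_2\ve^j$
\begin{itemize}
\item are $\Z^2$-congruent if and only if $\gamma_2$ is a power of $\zeta$ times $\gamma_1$ or $\ov{\gamma_1}$;
\item have the same side-lengths if and only if $\delta(\gamma_2)$ is a power of $\omega$ times $\delta(\gamma_1)$ or $\ov{\delta(\gamma_1)}$.
\end{itemize}
Neither condition involves $j$. By Lemma \ref{ev}, the class of $D_j$ is the same for all large $|j|$. This completes the proof of assertions (i) and (ii).

For (iii), let $\eta=2+i$ and $\rho=3+\omega$. Then $5=\eta\ov\eta$ and $7=\rho\ov\rho$ are the prime factorizations, and $\eta'=\eta$, $\rho'=\ov\rho$. Take $\alpha=\eta^k\rho^n$. The units of modulus $1$ are the powers of $\zeta$, so $\mathcal F$ consists of the numbers
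\[
\gamma=\zeta^l\,\eta^g\,\ov\eta^{\,k-g}\rho^h\,\ov\rho^{\,n-h},\qquad0\le g\le k,\quad0\le h\le n .
\]
For such a number, $\delta(\gamma)=-\omega^{2l}\,5^k\rho^{2h}\,\ov\rho^{\,2(n-h)}$. Thus the $\Z^2$-congruence classes correspond to pairs $(g,h)$ modulo $(g,h)\sim(k-g,n-h)$. The side-length triples correspond to values $h$ modulo $h\sim n-h$. We obtain:
\begin{center}
\begin{tabular}{c|cccc}
$(k,n)$ & $k=n=0$ & $k\ge2,\ n=0$ & $k=0,\ n\ge2$ & $k\ge1,\ n\ge2$\\ \hline
Class & A & B0 & B1 & B2
\end{tabular}
\end{center}
The family contains at least $(k+1)(n+1)/2$ sequences that are pairwise not $\Z^2$-congruent. Since $D_j\to\infty$, each class is infinite. \qed

\begin{thebibliography}{MSS3}

\bibitem[ChW]{ChW} Chang, H.-C., Wang, L.-C. A simple proof of Thue's theorem on circle packing. arXiv:1009.4322.

\bibitem[CDIV]{CDIV} Coquille, L., Duminil-Copin, H., Ioffe, D., Velenik, Y. On the Gibbs states of the noncritical Potts model on $\Z^2$. arXiv:1205.4659.

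\bibitem[Dob]{Dob} Dobrushin, R.L. The problem of uniqueness of a Gibbsian random field and the problem of phase transitions. {\it Funct. Anal. Appl.} {\bf 2} (1968), 302--312.

\bibitem[DoS]{DoS} Dobrushin, R.L., Shlosman, S.B. The problem of translation invariance of Gibbs states at low temperatures. {\it Soviet Sci. Rev. C: Math. Phys. Rev.} {\bf 5} (1985), 53--195.

\bibitem[ES]{ES} Edwards, R.G., Sokal, A.D. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. {\it Phys. Rev. D} {\bf 38} (1988), 2009--2012.

\bibitem[Ge]{Ge} Georgii, H.-O. {\it Gibbs measures and phase transitions.} Berlin: de Gruyter, 2011.

\bibitem[HaPe]{HaPe} Hadas, D., Peled, R. Columnar order in random packings of $2\times2$ squares on the square lattice. Preprint, 2022.

\bibitem[He]{He} He, Q. Unified criteria for crystallization in hard-core lattice systems with applications to polyomino fluids and multi-component mixtures. arXiv:2602.05294.

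\bibitem[HeJ]{HeJ} He, Q., Jauslin, I. High-fugacity expansion and crystallization in non-sliding hard-core lattice particle models without a tiling constraint. arXiv:2402.02615.

\bibitem[JaL]{JaL} Jauslin, I., Lebowitz, J.L. High-fugacity expansion, Lee--Yang zeros and order-disorder transitions in hard-core lattice systems. {\it Comm. Math. Phys.} {\bf 364} (2018), 655--682.

\bibitem[K]{K} Krachun, D. Extreme Gibbs measures for high-density hard-core model on $\Z^2$. arXiv:1912.07566.

\bibitem[MSS]{MSS} Mazel, A., Stuhl, I., Suhov, Y. High-density hard-core model on $\Z^2$ and norm equations in ring $\Z[\sqrt[6]{-1}]$. arXiv:1909.11648.

\bibitem[MSS2]{MSS2} Mazel, A., Stuhl, I., Suhov, Y. The hard-core model on planar lattices: the disk-packing problem and high-density phases. arXiv:2011.14156.

\bibitem[MSS3]{MSS3} Mazel, A., Stuhl, I., Suhov, Y. The Pirogov--Sinai theory for infinite interactions. arXiv:2409.02328.

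\bibitem[PiS]{PiS} Pirogov, S.A., Sinai, Ya.G. Phase diagrams of classical lattice systems. {\it Theor. Math. Phys.} {\bf 25} (1975), 1185--1192; {\bf 26} (1976), 39--49.

\bibitem[W]{W} Washington, L.C. {\it Introduction to cyclotomic fields.} New York: Springer, 1997.

\bibitem[Z]{Z} Zahradn\'ik, M. An alternate version of Pirogov--Sinai theory. {\it Comm. Math. Phys.} {\bf 93} (1984), 559--581.

\end{thebibliography}
\end{document}
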